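# Approximation Algorithms with Constant Additive Error for the Pallet Loading Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pallet loading problem asks for the largest number $OPT$ of $a\times b$ boxes that fit, in either axis-parallel orientation, on an $A\times B$ pallet. The input is four binary integers, so a packing can be exponentially larger than the input. We prove the following for $A\ge B\ge a\ge b$.

(i) A packing of at least $OPT-O(\min\{A/B,\,B/a\})$ boxes can be found in time polynomial in the input length. The error is thus a constant on pallets of bounded aspect ratio, for every box, and is $O(OPT^{1/3})$ on all pallets.

(ii) The upper bound obtained from the classical arguments of Barnes and Dowsland exceeds $OPT$ by $O(\min\{A/B,\,B/a\})$. In the worst case its excess is $\Theta(OPT^{1/3})$.

To our knowledge, no polynomial time algorithm with error $o(\sqrt{OPT})$ was known, even for square pallets. The complexity of computing $OPT$ exactly remains open.

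## 1. Introduction and motivation

A manufacturer who ships one product in identical cartons wants each layer of a pallet to hold as many cartons as possible. The same question arises when equal rectangles are cut from a sheet. It has been studied in operations research for several decades as the *pallet loading problem*.

An instance consists of positive integers $A,B,a,b$ with $a\ge b$. The pallet has width $A$ and height $B$. A box can be placed

1. as an **H-box**, of width $a$ and height $b$, or
2. as a **V-box**, of width $b$ and height $a$.

A *packing* is a set of boxes inside the pallet with disjoint interiors. Its *waste* is the uncovered area. We write $OPT$ for the largest number of boxes in a packing.

The complexity of computing $OPT$ is Problem 55 of the Open Problems Project [3]. The decision version is not even known to be in NP, since an optimal packing may have exponentially many boxes and no short description. Simple patterns have short descriptions but can lose many boxes.

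**Example 1.** Let $a=2k+1$, $b=2k$ and $A=B=k(a+b)$. Four $k\times k$ arrays of alternating orientation fit around a central hole of area $k^2<ab$. Hence $OPT=4k^2$. A grid of equally oriented boxes holds only $OPT-\sqrt{OPT}$ boxes, a loss exponential in the input length. □

If $\min\{A,B\}<a$, at most one orientation fits and a grid is optimal. For the rest of the paper we assume $A,B\ge a$ and put
$$L=\min\{A,B\},\qquad \rho=\max\{A,B\}/L=AB/L^2 .$$
All constants hidden by $O(\cdot)$ are absolute.

## 2. Summary of results

In §4 we define an upper bound $U\ge OPT$ by combining arguments of Barnes [2] and Dowsland [4, 5]. Our results are the following.

(i) In polynomial time we construct a packing with at least $U-O(\min\{\rho,L/a\})$ boxes (Theorem 6.7). On pallets of bounded aspect ratio, the question "do $n$ boxes fit?" is therefore answered in polynomial time for all but a constant number of values of $n$.

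(ii) If $p/q$ is a convergent of $a/b$ and both sides of the pallet are at least $3001qa$, then Barnes' lower bound on the waste is attained up to $O((A+B)b/q)$ (Theorem 6.2). This is the main technical step. Its proof passes rounding errors down the continued fraction of $a/b$, so that they are paid for once and not at every convergent.

(iii) There are instances with $\rho=\Theta(k)$, $L/a=\Theta(k)$, $OPT=\Theta(k^3)$ and $U-OPT=\Omega(k)$ (Theorem 6.8). So the estimate of $U-OPT$ in (i) has the right order.

We do not prove that the exact problem is in P or in NP. Our constants are large, and we have not tried to reduce them.

### 2.1. How a packing is reported

A polynomial time algorithm cannot list the boxes. We follow the conventions of Marathe, Hunt, Stearns and Radhakrishnan [12] for succinctly specified problems, and solve three tasks for the same packing.

1. **Construction:** output a short description of the packing.
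2. **Size:** output its number of boxes.
3. **Query:** given $k$ in binary, output the position and orientation of the $k$th box.

Our description is a list of $O(\log(2L/a))$ *blocks* and *runs*. A block is a rectangular array of equally oriented boxes. A run, defined in §6.1, is a sequence of columns whose positions are given by a closed formula.

The rest of the paper is arranged as follows. Section 3 reviews earlier work. Sections 4 and 5 contain the upper bound and some elementary packings. The algorithms and their analysis are in §6, and §7 lists open problems.

## 3. Related research

Barnes [2] determined $OPT$ when both sides of the pallet exceed a threshold depending on $a$ and $b$. This does not cover general instances, where the box is part of the input. Tarnowski, Terno and Scheithauer [16] gave a polynomial time algorithm for the best packing obtainable by guillotine cuts. Such a packing need not be optimal.

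Dowsland [4, 5] observed that an instance depends only on which combinations of box sides fit along each side of the pallet, and used this to sharpen the area bound. Rescaling arguments of this kind were developed in general by Fekete and Schepers [6]. Isermann [8] derived a linear programming bound from the same combinations, and the function $\Lambda$ of §6.3 is a Lagrangian bound in that spirit. Letchford and Amaral [10] compare the classical bounds.

Small instances are solved in practice by branch and cut [1] and by recursive partitioning [11]. These methods are not polynomial in the input length. Martins and Dell [13] solved all instances with $AB/ab<101$, and in every case the optimum is within one box of the best known upper bound. Our results show that the gap to $U$ stays bounded for pallets of any size and bounded aspect ratio, but not for long pallets.

Our construction borrows two ideas from elsewhere. The columns of §6.1 follow McNaughton's wrap-around rule for preemptive scheduling [14]. The passage from one convergent to the next in §6.2 is a geometric form of carrying in Ostrowski's numeration [15].

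## 4. Partitions and the upper bound

**Definition 4.1.** The *length* of a pair $X=(i,j)$ of nonnegative integers is $|X|=ia+jb$. If $|X|\le A$, then $X$ is a *partition of $A$*, with *slack* $w(X)=A-|X|$. For $t>0$, let $A_t$ be the maximum of $it+jb$ over all partitions $(i,j)$ of $A$. Define $B_t$ in the same way.

The next two lemmas are known. We include proofs because we need them for real dimensions.

**Lemma 4.2** (cf. [4, 6]). *If $n$ boxes $a\times b$ fit in $A\times B$, then $n$ boxes $t\times b$ fit in $A_t\times B_t$.*

*Proof.* Write $P\prec Q$ if the right edge of box $P$ is not to the right of the left edge of box $Q$. The widths along a $\prec$-chain form a partition of $A$. Change each side $a$ to $t$, and put the left edge of $Q$ at the largest new total width of a chain preceding $Q$. This preserves $\prec$ and uses width at most $A_t$. Do the same vertically. Any two boxes were separated in one of the two directions, and they remain so. □

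With $r=A\bmod t$ and $s=B\bmod t$, define
$$\beta_t(A,B)=\min\{rs,\ (t-r)(t-s)\}.$$
Then $\beta_t(A,B)=t^2\beta_1(A/t,B/t)$. The function $\beta_1$ takes values in $[0,1/4]$, and it is $1$-periodic and $1$-Lipschitz in each variable. We write $\beta$ for $\beta_a$, which is $a$-periodic and $a$-Lipschitz in each variable.

**Lemma 4.3** (cf. [2]). *Every packing of $t\times b$ boxes in $A\times B$ has waste at least $\beta_t(A,B)$.*

*Proof.* Assume $r,s>0$, since otherwise the bound is zero. Reduce both coordinates modulo $t$. The image of a box has a multiplicity that depends on only one coordinate. The image of the pallet has multiplicity $(\lfloor A/t\rfloor+\mathbf 1[x<r])(\lfloor B/t\rfloor+\mathbf 1[y<s])$. Hence the multiplicity $v\ge0$ of the waste satisfies
$$v(x,y)+v(x',y')-v(x,y')-v(x',y)=1$$
for almost all $x<r\le x'$ and $y<s\le y'$. So the means of $v$ on $[0,r)\times[0,s)$ and on $[r,t)\times[s,t)$ add up to at least $1$. The integral of $v$ is therefore at least the smaller of the two areas. □

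**Definition 4.4.** Let
$$U(t)=\frac{A_tB_t-\beta_t(A_t,B_t)}{tb},\qquad U=\inf_{t>0}U(t).$$

By Lemmas 4.2 and 4.3, $OPT\le U$.

## 5. Other preliminaries

Let $a/b=[c_0;c_1,c_2,\dots]$ be the finite continued fraction given by Euclid's algorithm. Its convergents $p_n/q_n$ are defined by $(q_{-1},p_{-1})=(0,1)$, $(q_0,p_0)=(1,c_0)$ and
$$(q_{n+1},p_{n+1})=c_{n+1}(q_n,p_n)+(q_{n-1},p_{n-1}).$$
The numbers $\delta_n=|q_na-p_nb|$ are the Euclidean remainders. They decrease from $\delta_{-1}=b$ to $0$. If $n\ge0$ is not the last index, then (see [9])
$$\delta_{n-1}=c_{n+1}\delta_n+\delta_{n+1},\qquad \delta_n\le b/q_{n+1}.\tag{1}$$
The first identity telescopes to
$$\sum_{n\ge0}c_{n+1}\delta_n\le 2b.\tag{2}$$

For $n\ge0$ put
$$\ell_n=q_na,\qquad u_n=b/q_n,\qquad \omega_n=\min\{q_na,\,p_nb\}.$$
Then $\ell_nu_n=ab$, $\delta_n\le u_n$ and $\omega_n\ge b$. Since $\delta_n\le\delta_0\le a/2$, both $\omega_n$ and $p_nb$ lie in $[\ell_n/2,2\ell_n]$.

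**Lemma 5.1.**

1. *For every real $z$, any $q_n$ consecutive integers include an $i$ with $(z-ia)\bmod b<2u_n$. They also include an $i$ with $ia\bmod b<2u_n$.*
2. *Let $B\ge\ell_n$ and $0\le h\le B$. Among the partitions $(i,j)$ of $B$ with slack less than $2u_n$, one has $|ia-h|\le\ell_n$ and one has $|jb-h|\le3\ell_n$.*

*Proof.* We have $a=p_nu_n\pm\delta_n/q_n$. As $k$ runs through $0,\dots,q_n-1$, the numbers $kp_nu_n$ run through all multiples of $u_n$ modulo $b$. The corrections $\pm k\delta_n/q_n$ have a common sign and are smaller than $u_n$ in absolute value. This gives the first claim of part 1. For the second, take $z=0$ and replace $i$ by $-i$.

For part 2, apply part 1 with $z=B$ to $q_n$ consecutive integers in $[0,B/a]$ that include $\lfloor h/a\rfloor$, and let $j=\lfloor(B-ia)/b\rfloor$. This gives the first partition. Replacing $h$ by $B-h$ gives the second. □

The following two lemmas are also used with the axes exchanged.

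**Lemma 5.2.** *If $Y$ is a partition of $B$, then a $D\times B$ rectangle can be packed by two blocks with waste at most $D\,w(Y)+B\max\{D\bmod a,\ D\bmod b\}$.*

*Proof.* If $Y=(i,j)$, use $i$ rows of V-boxes and $j$ rows of H-boxes, each as long as possible. □

**Lemma 5.3.** *If $A,B\ge a$ and $Y$ is a partition of $B$, then $A\times B$ can be packed by $O(1)$ blocks with waste at most $A\,w(Y)+\beta(A,B)+O(bB)$.*

*Proof.* Let $r=A\bmod a$ and $s=B\bmod a$. Apply Lemma 5.2 with $D=A-a-r$. In the remaining strip of width $a+r$, fill the lowest $B-a-s$ units with V-boxes. So far the waste is at most $A\,w(Y)+2bB$, and an $(a+r)\times(a+s)$ rectangle is left.

This rectangle consists of pieces $a\times(a+s)$ and $r\times a$ and a hole $r\times s$. It also consists of two pieces $a\times s$ and two pieces $r\times a$, arranged around a hole $(a-r)\times(a-s)$. Take the decomposition with the smaller hole. Each piece has a side of length $a$, so one block fills it with waste less than $ab$. □

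Finally, we use the following result of Harvey [7]: the vertices of the convex hull of the integer points of a rational polygon can be listed in polynomial time.

## 6. Approximation algorithms

### 6.1. The basic technique: columns and steps

Fix an index $n\ge0$, called the *level*, and drop it from the notation. An *H-row* is $q$ H-boxes side by side, and has width $qa$. A *V-row* is $p$ V-boxes side by side, and has width $pb$. One kind has width $\omega+\delta$ and is called *wide*. The other has width $\omega$ and is called *narrow*. If $\delta=0$, we call the H-rows wide.

Of the two vectors $(q,0)$ and $(0,p)$, let $g^+$ be the one that describes the width of a wide row, and let $g^-$ be the other. Thus $|g^+|=\omega+\delta$ and $|g^-|=\omega$.

A *column* with partition $Y=(i,j)$ consists of $i$ V-rows and $j$ H-rows, so its rows have total height $|Y|$. Note that the column with partition $g^-$ has only wide rows, and the column with partition $g^+$ has only narrow rows. The *advance* of a column is $a$ plus the total height of its wide rows.

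We fill a strip of height $B$ from left to right. The right boundary of the used region is a function of $y\in[0,B)$, called the *profile*. It has the form
$$F(y)=x+\delta\,\mathbf 1[y<s]+\sigma\,\mathbf 1[y<z],\tag{3}$$
where $0\le s<B$ and $\sigma\ge0$. We call $x$ the *base*, and we speak of a *moving step* $\delta$ at $s$ and a *passive step* $\sigma$ at $z$. A profile can always be replaced by a larger one, at the price of wasting the area between them.

**Lemma 6.1.** *Let $Y$ be a partition of $B$ with advance $\lambda\le B$, and suppose that $\sigma=0$ or $z+a\le B$. A column with partition $Y$ fits between the profile (3) and the profile $F'$ obtained by replacing $(x,s,z)$ with*
$$(x+\omega,\ s+\lambda,\ z+a)\quad\text{if }s+\lambda<B,$$
$$(x+\omega+\delta,\ s+\lambda-B,\ z+a)\quad\text{otherwise.}$$
*The waste between the two profiles is $\omega\,w(Y)+(\delta+\sigma)a$.*

In the second case we say that the column *wraps*.

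*Proof.* Let $J$ be the interval $[s,s+\lambda)$ taken modulo $B$. Then
$$F'-F=\omega+\delta\mathbf 1_J+\sigma\mathbf 1_{[z,z+a)}.$$

We first stack the rows so that every wide row lies in $J$ and does not cross the height $s$. Every row has height at most $a$.

Suppose that the column does not wrap. Stack narrow rows from the bottom until they reach $s$ or run out. Start the wide rows at the top of this stack or at $s$, whichever is higher, and put any remaining narrow rows above them. The wide rows start below $s+a$, so they end below $s+\lambda$.

Suppose that it wraps. Put as many wide rows as possible in $[0,s+\lambda-B]$, put the narrow rows on them, and hang the other wide rows from the top. The hanging rows have total height at most $(\lambda-a)-(s+\lambda-B-a)=B-s$, as required.

Now give a row occupying the heights $[y_1,y_2)$ the left edge $F(y_1)$. Since $F$ is nonincreasing, the row lies to the right of $F$. Let $y\in[y_1,y_2)$. The difference $F(y_1)-F(y)$ contains the term $\sigma$ only if $y_1<z\le y$, and then $y\in[z,z+a)$. It contains the term $\delta$ only if $y_1<s\le y$. In that case the row is narrow, and $y\in J$ because $\lambda\ge a$. Wide rows lie in $J$. So in every case the row ends at or before $F'(y)$.

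The area between the profiles is $\omega B+\delta\lambda+\sigma a$, and the rows cover $\omega|Y|+\delta(\lambda-a)$. □

A *run* is a sequence of columns with the same partition, placed by Lemma 6.1. After $k$ of them the parameters of the profile are
$$\bigl(x+k\omega+\delta\lfloor (s+k\lambda)/B\rfloor,\ \ (s+k\lambda)\bmod B,\ \ z+ka\bigr).$$
Hence a run is described by $O(1)$ numbers, and any one of its boxes can be located in polynomial time.

### 6.2. Pallets that are large compared with a convergent

Flattening a step $\delta_n$ can waste an area of order $\delta_nB$, which we cannot afford at every level. We use (1) instead. If the moving step $\delta_n$ wraps $c_{n+1}$ times in the part of the strip *below* a step $\delta_{n+1}$, that step grows to $\delta_{n-1}$. It can then serve as the moving step of level $n-1$.

**Theorem 6.2.** *If $A,B\ge3001\,\ell_N$, then a packing of $A\times B$ with waste at most $\beta(A,B)+O(u_N(A+B))$ can be found in polynomial time. It consists of $O(N+1)$ blocks and runs.*

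*Proof.* Write $\ell=\ell_N$ and $u=u_N$. For $0\le n\le N$ let
$$Z_n=20\,(q_n+q_{n-1},\ p_n+p_{n-1}).$$
Then $Z_{n+1}-Z_n=20c_{n+1}(q_n,p_n)$ and $|Z_N|\le120\ell$.

**Trimming.** By Lemma 5.1, every closed interval of length $\ell$ contains a multiple $D$ of $a$ with $D\bmod b<2u$. By Lemmas 5.1 and 5.2, we can therefore pack a vertical strip and then a horizontal strip, with total waste $O(u(A+B))$, so that the remaining rectangle satisfies
$$|Z_N|+\ell\le A\le|Z_N|+2\ell,\qquad 3000\ell\le B\le3001\ell .$$
The sides change by multiples of $a$, so $\beta$ is unchanged. Since $u\ell=ab$, it suffices to pack this rectangle with waste $\beta(A,B)+O(ab)$.

Apply Lemma 5.1(1) to $A-|Z_N|$ with $0\le i<q_N$. This gives a partition $X$ of $A$ with slack less than $2u$ and, coordinatewise, $Z_N\le X\le Z_N+4(q_N,p_N)$.

Call a partition of $B$ *good* if its slack is less than $2u$. By Lemma 5.1(2), at each level every number in $[a,B]$ is within $B/1000$ of the advance of a good partition.

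**The invariant.** We say that the construction is in *state $n$* if the profile is
$$x+\delta_{n-1}\mathbf 1[y<s]+\delta_n\mathbf 1[y<z],\qquad 0\le s\le0.6B,\quad 0.5B\le z\le0.55B,$$
and $x=|X|-|X_n|$ for an integer vector $X_n$ with $Z_n\le X_n\le Z_n+4(q_n,p_n)$.

We start in state $N$ with $X_N=X$, $s=0$ and $z=\lceil B/2\rceil$. This wastes at most $\delta_NB=O(ab)$.

**From state $n+1$ to state $n$.** We use columns of level $n$. The moving step is $\delta_n$, at $s$, and the passive step is $\delta_{n+1}$, at $z$. Let $c=c_{n+1}$, and note that $ca\le\ell$. Since $(q_{n+1},p_{n+1})\le2c(q_n,p_n)$, we can write
$$X_{n+1}-Z_n=Pg^++Qg^-,\qquad 20c\le P,Q\le28c .$$

Choose a good partition $Y$ whose advance $\lambda_0$ is within $B/1000$ of $B/4$. Its narrow rows have total height more than $B/2$. Set aside as many of them as fit in the height $B-z-56ca$, and call their total height $B-B_0$. Then
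$$z+56ca\le B_0\le z+57ca,\qquad B_0+a\le0.6B .$$
The other rows form a partition $Y_0$ of $B_0$ with the same slack and advance as $Y$. Put
$$K=\lceil cB_0/\lambda_0\rceil\le3c,\qquad m=\lfloor P\rfloor,\qquad M=m+\lfloor Q\rfloor-K-1 .$$
Thus $20c\le m\le28c$ and $16c\le M-m\le28c$.

*Phase 1.* The number $\lambda^*=((m+\tfrac14)B-s)/M$ lies in $[B/3,2B/3]$. So there are two good partitions whose advances lie on either side of $\lambda^*$ and differ by at most $B/250$. Place a run of each, with $M$ columns in all, so that the total advance is within $B/250$ of $M\lambda^*$. There are then exactly $m$ wraps, and the moving step ends at some $s'\in[0.24B,0.26B]$. The passive step ends at $z+Ma\le B_0$. Enlarge the profile by moving the passive step up to $B_0$.

*Phase 2.* Regard $[0,B_0)$ as a strip of its own. Its profile has the moving step at $s'$ and no passive step. Place in it a run of $K'=\lceil(cB_0-s')/\lambda_0\rceil$ columns with partition $Y_0$. We have $K-2\le K'\le K$. Since $\lambda_0\le B_0$, there are exactly $c$ wraps, and the moving step ends at some $s''<\lambda_0$.

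In $[B_0,B)$, place $K'$ copies of the rows set aside. They form one block of width $K'\omega_n$, with no waste. The base of the lower strip has grown by $c\delta_n$ more than this. By (1), the step at $B_0$ is now $\delta_{n+1}+c\delta_n=\delta_{n-1}$.

*Phase 3.* Return to the whole strip, with $\delta_{n-1}$ as the passive step. Place one column with a good partition whose advance is within $B/1000$ of $0.52B-s''$. It does not wrap. The step $\delta_n$ now lies in $[0.5B,0.55B]$, and the step $\delta_{n-1}$ lies at $B_0+a\le0.6B$.

In the three phases the base grew by the length of $mg^++(M-m+K'+1)g^-$. Subtracting this vector from $X_{n+1}$ gives
$$X_n=Z_n+(P-\lfloor P\rfloor)\,g^++(Q-\lfloor Q\rfloor+K-K')\,g^- .$$
Both coefficients lie in $[0,3)$. So we are in state $n$.

**The waste so far.** The terms $\omega\,w(Y)$ of Lemma 6.1 add up, over all levels, to at most $2uA=O(ab)$. The other waste at level $n$ is at most
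$$56c(\delta_n+\delta_{n+1})a+57c\,\delta_{n+1}a+3c\,\delta_na+(\delta_n+\delta_{n-1})a=O(a\,c_{n+1}\delta_n).$$
By (2), these terms also add up to $O(ab)$.

The base $x$ is a sum of row widths. At most $60c_{n+1}$ of them belong to level $n$, and each of those is within $\delta_n$ of $q_na$. By (2) again, $x$ is within $O(b)$ of a multiple of $a$.

**Finishing.** In state $0$ the profile is $x+b\,\mathbf 1[y<s]+\delta_0\mathbf 1[y<z]$. At level $0$ a wide row is a single H-box. Take $\delta_0$ as the moving step, and place one column with partition $(i,j)$, where $i=\lceil z/a\rceil+1$ and $j=\lfloor(B-ia)/b\rfloor$. Its slack is less than $b$, and its advance $\lambda$ satisfies $B-2a\le z+\lambda\le B$. So, with waste $O(ab)$, we reach the profile $x+a+b\,\mathbf 1[y<s+a]$. A single stack of V-boxes above the height $s+a$ makes the profile flat at $x+a+b$, and wastes less than $ab$.

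The remaining rectangle has height $B$ and a width $A'$ with $a\le A'=O(a)$. The vector $X_0-(1,1)$ is a partition of $A'$ with slack less than $2u$. Lemma 5.3, with the axes exchanged, packs this rectangle with waste at most $2uB+\beta(A',B)+O(ab)$. Finally, $A-A'$ is within $O(b)$ of a multiple of $a$, so $\beta(A',B)\le\beta(A,B)+O(ab)$.

Each level uses $O(1)$ blocks and runs. Their parameters are found by arithmetic on numbers of polynomial length. In particular, each use of Lemma 5.1 amounts to solving one linear congruence. □

### 6.3. The algorithm for general pallets

Theorem 6.2 gives constant error when the sides of the pallet are $\Theta(\ell_N)$. If the pallet falls between two widely separated convergents, the slack along its sides can force much more waste. We must then choose partitions of the two sides that have little slack and agree on the proportion of H-boxes.

For real $\tau$, let $d_A(\tau)$ be the minimum of $w(X)-\tau i$ over the partitions $X=(i,j)$ of $A$. Call a minimizer *$\tau$-optimal*; its slack is less than $b$. Define $d_B$ in the same way, and let
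$$\Lambda(\tau)=B\,d_A(\tau)+A\,d_B(\tau)+\tau AB/a .$$

When $L\ge2^{35}a$, let $N$ be the largest index with $\ell_N\le2^{-18}L$. In §§6.3 and 6.4, the symbols $q,p,\ell,u,\omega,\delta,g^\pm$ refer to level $N$. Either $\delta=0$ or $q_{N+1}>2^{-18}L/a$. So (1) gives
$$\delta L\le2^{18}ab,\qquad \delta\le2^{-17}\omega.\tag{4}$$

**Lemma 6.3.** *Let $L\ge2^{35}a$. After exchanging $A$ and $B$ if necessary, we can find in polynomial time a number $\tau$ with $|\tau|\le8ua/L$, a $\tau$-optimal partition $X=(i,j)$ of $A$, $\tau$-optimal partitions $Y_k=(i_k,j_k)$ of $B$ for $k=1,2$, and weights $\theta_1,\theta_2\ge0$ of sum $1$, such that*
$$Bi+A(\theta_1i_1+\theta_2i_2)=AB/a.\tag{5}$$

*Proof.* The function $\Lambda$ is concave and piecewise linear. Its slopes at $\tau$ have the form $AB/a-Bi-Ai'$, where $i$ and $i'$ are first coordinates of $\tau$-optimal partitions of $A$ and $B$.

Let $\tau\ge8ua/L$. By Lemma 5.1, $A$ has a partition with slack less than $2u$ and first coordinate at least $A/a-q$. Hence each $\tau$-optimal partition has $i\ge A/a-q-2u/\tau>A/(2a)$. Likewise $i'>B/(2a)$, so the slope is negative. If $\tau\le-8ua/L$, the same argument gives $i\le q+2u/|\tau|<A/(2a)$ and $i'<B/(2a)$, so the slope is positive. Thus $\Lambda$ has a maximizer $\tau$ in the stated range. It can be computed from the vertices of the two integer hulls [7].

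Let $X^-$ and $X^+$ be the $\tau$-optimal partitions of $A$ with least and greatest first coordinate, and define $Y^\pm$ similarly. The expression $AB/a-Bi-Ai'$ is nonnegative at $(X^-,Y^-)$ and nonpositive at $(X^+,Y^+)$. It therefore vanishes on the segment from $(X^-,Y^-)$ to $(X^-,Y^+)$, or on the segment from $(X^-,Y^+)$ to $(X^+,Y^+)$. In the second case, exchange $A$ and $B$. □

The algorithm fills most of the pallet with two runs. It leaves a margin at the top and at the right, and applies Theorem 6.2 to the corner where the margins meet.

**Algorithm PALLET**

- **Input:** Integers $A,B\ge a\ge b\ge1$.
- **Output:** A packing, given as a list of blocks and runs.

1. Compute the packing of Lemma 5.3, using a partition of the shorter side with least slack. If $L<2^{35}a$, return it.

2. Apply Lemma 6.3, and put
$$T=\frac A\omega,\qquad T'=\frac B\omega,\qquad \gamma=\frac1T+\frac1{T'}+\frac\delta\omega,\qquad \kappa=2^{14}\gamma .$$
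Write $X=\xi g^++\xi'g^-$ and $Y_k=\eta_kg^++\eta_k'g^-$, with rational coefficients. Let $f_k=1-\eta_k/T'\in[0,1]$ and $f=\theta_1f_1+\theta_2f_2$.

3. Move weight to an index $k$ with the smaller $f_k$, until $f$ has dropped by $10\gamma$ or that index has all the weight.

4. Put $M'=\lfloor(1-\kappa)T'\rfloor$, $M_k=\lfloor(1-\kappa)\theta_kT\rfloor$ and $M=M_1+M_2$. Define
$$e=\min\{\lfloor\xi\rfloor,M\},\qquad X^0=eg^++(M-e)g^-,$$
$$n_k=\max\{0,\,M'-\lfloor\eta_k\rfloor\},\qquad Y_k^0=(M'-n_k)g^++n_kg^-.$$
Let $h_k=|Y_k^0|$, and number the indices so that $h_1\le h_2$. The advance of $Y_k^0$ is $\lambda_k=n_k\omega+a$. Let $m_k=0$ if $n_k=0$, and $m_k=\min\{M_k,\lceil M_k\lambda_k/h_k\rceil\}$ otherwise.

5. Let $D_k$ be the largest multiple of $\omega+\delta$ not exceeding $M_k\omega$, and let $D'=M'(\omega+\delta)$. Pack the following rectangles.

   (a) **Bodies.** Body $k$ has width $M_k\omega+m_k\delta$ and height $h_k$. It receives $M_k$ columns with partition $Y_k^0$. Bodies 1 and 2 stand side by side, starting at the lower left corner of the pallet.

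   (b) **Top margins.** Pack $[0,D_1]\times[h_1,B]$ and $[D_1,D_1+D_2]\times[h_2,B]$ by Lemma 5.2, with the partitions $Y_1-Y_1^0$ and $Y_2-Y_2^0$.

   (c) **Side margin.** Pack $[\,|X^0|,A]\times[0,D']$ by Lemma 5.2, with the axes exchanged and the partition $X-X^0$.

   (d) **Corner.** Pack $[D_1+D_2,A]\times[D',B]$ by Theorem 6.2.

6. Return the better of the packings from Steps 1 and 5.

### 6.4. Analysis and performance guarantee

In Lemmas 6.4–6.6 we assume $L\ge2^{35}a$. By (4), $\gamma\le2^{-16}$, so $\kappa\le1/4$. We also have $\gamma T\ge1$ and $\gamma T'\ge1$. Since $ab\le2\omega^2$, (4) further gives
$$\omega/L\le\gamma=O(\omega/L),\qquad \Delta:=\delta AB/L=O(\rho\,ab).\tag{6}$$

**Lemma 6.4.** *The vectors $X-X^0$ and $Y_k-Y_k^0$ are nonnegative, and $0\le e-m_1-m_2=O(\kappa T)$.*

*Proof.* The slack of $X$ is less than $b\le\omega$. So $\xi+\xi'\ge(A-\omega)/(\omega+\delta)\ge(1-\gamma)T$, and
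$$\lfloor\xi\rfloor+\lfloor\xi'\rfloor\ge(1-3\gamma)T\ge M .$$
This gives $X^0\le X$. The proof that $Y_k^0\le Y_k$ is the same.

With the weights of Lemma 6.3, consider
$$S=(\omega+\delta)\left(\frac\xi A+\frac{\theta_1\eta_1+\theta_2\eta_2}B\right).$$
If $g^+=(q,0)$, then (5) says that $S=1$. If $g^+=(0,p)$, it says that $S=1-w(X)/A-\sum_k\theta_kw(Y_k)/B$. In both cases $1-1/T-1/T'\le S\le1$. Multiplying by $\omega/(\omega+\delta)$ shows that, before Step 3,
$$\xi\le fT\le\xi+\gamma T.\tag{7}$$

Suppose that $n_k>0$. Then $n_k\le M'-\eta_k+1$. Using $a\le2\omega$, $h_k\ge M'\omega$ and $T'/2\le M'\le(1-\kappa)T'$, we get
$$\frac{\lambda_k}{h_k}\le\frac{n_k+2}{M'}\le1-\frac{\eta_k}{M'}+\frac3{M'}\le f_k-\kappa(1-f_k)+6\gamma.\tag{8}$$

From now on, $f$ and $\theta_k$ denote the values after Step 3. If $f$ dropped by $10\gamma$, then (7) and (8) give
$$m_1+m_2\le(f+6\gamma)T+2\le\xi .$$
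Otherwise one index $k$ has all the weight, and the other index has no columns. Then either $m_k=0$, or
$$m_k\le(1-\kappa)T\bigl(f-\kappa(1-f)+6\gamma\bigr)+1\le(f-\kappa/2+7\gamma)T\le\xi .$$
Since also $m_1+m_2\le M$, we have $m_1+m_2\le e$.

In the other direction, $m_k\ge M_kn_k\omega/h_k\ge M_kn_k/T'$, and $n_k\ge M'-\eta_k\ge(f_k-2\kappa)T'$. Hence $m_1+m_2\ge fT-O(\kappa T)$. By (7), $fT\ge\xi-10\gamma T\ge e-10\gamma T$. □

**Lemma 6.5.** *Step 5 produces a packing with waste at most $\Lambda(\tau)+\beta(A,B)+O(\rho\,ab)$.*

*Proof.* By Lemma 6.4, the total width $M\omega+(m_1+m_2)\delta$ of the bodies is at most $|X^0|=M\omega+e\delta$. Also $D_k\le M_k\omega$ and
$$h_1\le h_2\le D'\le(1-\kappa)(1+\gamma)B\le(1-\kappa/2)B .$$
So the rectangles of Step 5 lie in the pallet and have disjoint interiors. We bound the waste in each part, using (6) throughout.

*Bodies.* If $n_k=0$, all rows are narrow and fill body $k$ exactly. Suppose that $n_k>0$. If $\lambda_k\le h_k$, use one run, starting from a flat profile. It fits by the definition of $m_k$. If $\lambda_k>h_k$, then $m_k=M_k$. In that case place the wide rows and the narrow rows as two blocks; the narrow block has height less than $a$. In each case the waste is at most $\delta(M_ka+h_k)=O(\Delta)$.

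*Margins.* Modulo each of $a$ and $b$, the number $D_k$ is at most $T\delta$ and the number $D'$ is at most $T'\delta$. The top margins have height $O(\kappa B)$, and the side margin has width $O(\kappa A)$. Since $D_k\le\theta_kA$, Lemma 5.2 bounds their waste by
$$B\,w(X)+A\sum_k\theta_kw(Y_k)+O(\Delta).$$
By $\tau$-optimality, the first two terms add up to
$$\Lambda(\tau)+\tau\Bigl(Bi+A\sum_k\theta_ki_k-AB/a\Bigr).$$
The bracket was zero before Step 3. That step changed $\sum_k\theta_k\eta_k(\omega+\delta)$ by $O(\gamma B)$. Now $i_ka$ equals either $\eta_k(\omega+\delta)$ or $B-w(Y_k)-\eta_k(\omega+\delta)$, and $w(Y_k)<b\le\gamma B$. So the bracket is $O(\gamma AB/a)$ in absolute value. Its product with $\tau$ is $O(u\omega AB/L^2)=O(\rho\,ab)$.

*Corner.* Its width lies between $\kappa A$ and $O(\kappa A)$, and its height lies between $\kappa B/2$ and $O(\kappa B)$. Both are at least $2^{13}\omega\ge3001\ell$, so Theorem 6.2 applies. The sides of the corner differ from $A$ and $B$ by multiples of $a$, up to errors $O(T\delta)$ and $O(T'\delta)$. Hence its waste is at most
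$$\beta(A,B)+O\bigl(a\delta(T+T')\bigr)+O\bigl(u\kappa(A+B)\bigr)=\beta(A,B)+O(\rho\,ab).$$

*Unused area.* The gap between the bodies and the side margin has width $(e-m_1-m_2)\delta=O(\kappa T\delta)$, so its area is $O(\Delta)$. The other unused parts lie between body 1 and the second top margin, and between the bodies and the corner. They have height at most $M'\delta$ and total width $O(\omega+M\delta)=O(\gamma A)$. So their area is also $O(\Delta)$. □

**Lemma 6.6.** $ab\,U(a+\tau)\le AB-\Lambda(\tau)-\beta(A,B)+O(\rho\,ab)$.

*Proof.* Let $t=a+\tau$. Since $|\tau|\le8ab/L$, we have $t>0$ and $a/t=1+O(b/L)$. By definition, $A_t=A-d_A$ and $B_t=B-d_B$, where $d_A$ and $d_B$ are taken at $\tau$. Substitution gives
$$ab\,U(t)=AB-\frac at\Bigl(\Lambda(\tau)+\beta_t(A_t,B_t)-d_Ad_B\Bigr).$$

From $-|\tau|A/a\le d_A<b$ we get $|d_A|\le8bA/L$, and likewise $|d_B|\le8bB/L$. Thus $|d_Ad_B|=O(\rho b^2)$ and $|\Lambda(\tau)|=O(\rho bL)$. Also, $A_t/t$ and $B_t/t$ differ from $A/a$ and $B/a$ by $O(\rho b/a)$. The properties of $\beta_1$ then give $\beta_t(A_t,B_t)=\beta(A,B)+O(\rho\,ab)$.

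Finally, the bracket is $O(\rho bL+a^2)$ in absolute value. So replacing $a/t$ by $1$ changes the expression by $O(\rho\,ab)$. □

**Theorem 6.7.** *Algorithm PALLET runs in time polynomial in the input length, and packs at least*
$$U-O(\min\{\rho,\ L/a\})\ \ge\ OPT-O(\min\{\rho,\ L/a\})$$
*boxes. In particular, its additive error is $O(1)$ when $\rho$ is bounded, and is $O(OPT^{1/3})$ in general.*

*Proof.* Consider Step 1. Say $B=L$, and let $w$ be the least slack of a partition of $B$. Then $B_a=B-w$, and both $A-A_a$ and $w$ lie in $[0,b)$. Hence
$$ab\,U(a)\le AB-Aw-\beta(A,B)+2ab .$$
By Lemma 5.3, Step 1 packs at least $U(a)-O(L/a)$ boxes. If $L<2^{35}a$, the error is $O(1)$. Otherwise, Lemmas 6.5 and 6.6 show that Step 5 packs at least $U(a+\tau)-O(\rho)$ boxes. This proves the guarantee.

The last claim follows from
$$OPT\ge\lfloor A/a\rfloor\lfloor B/a\rfloor\ge\tfrac14\,\rho\,(L/a)^2\ge\tfrac14\min\{\rho,L/a\}^3 .$$

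The algorithm computes one continued fraction, calls Lemma 6.3 and Theorem 6.2 once each, and performs $O(1)$ further arithmetic operations. The $q_n$ grow at least as fast as the Fibonacci numbers, so the output has $O(\log(2L/a))$ blocks and runs. The three tasks of §2.1 can be answered from this list in polynomial time. □

### 6.5. Long pallets

We now show that the dependence on $\rho$ cannot be avoided by any packing that is measured against $U$.

**Theorem 6.8.** *For every integer $k\ge2$ there is an instance with $\rho=\Theta(k)$, $L/a=\Theta(k)$, $OPT=\Theta(k^3)$ and $U-OPT\ge k/9-2$.*

*Proof.* Let $\varepsilon=1/(2k)$, and take
$$b=1,\qquad a=2+\varepsilon,\qquad B=ka+1,\qquad A=8k^2+\tfrac12 .$$
Multiplying all lengths by $2k$ gives an integer instance with the same $U$ and $OPT$. The three orders of magnitude are clear.

**A lower bound on $U$.** The side $A$ has partitions of slack zero with first coordinates $k$ and $3k$. Let $\theta=1/B$. Since $k\le\theta A/a\le3k$, some convex combination of these two partitions has first coordinate $\theta A/a$. With $v=t/a$, it follows that $A_t\ge A(\theta v+1-\theta)$. The partition $(k,1)$ of $B$ gives $B_t\ge B((1-\theta)v+\theta)$. Since $\beta_t\le t^2/4$,
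$$U(t)\ge\frac{AB}a+\frac{A(1-\theta)}a\cdot\frac{(v-1)^2}v-\frac{av}4\ge\frac{AB}a+(v-2)-v=\frac{AB}a-2 .$$

**An upper bound on $OPT$.** Consider a packing with waste $W$. Suppose that the vertical line at $x$ meets $k-c(x)$ V-boxes, so that $0\le c(x)\le k$. The uncovered length on this line is congruent to $\varepsilon c(x)$ modulo $1$, and is therefore at least $\varepsilon c(x)$. Hence $\int c(x)\,dx\le W/\varepsilon$.

For $y_0\in(1,a)$, exactly $k$ horizontal lines with $y\equiv y_0\pmod a$ meet the pallet. For almost every $y_0$, each V-box meets one of them. So at abscissa $x$, at most $c(x)$ of these lines are inside H-boxes. In total, the $k$ lines cross H-boxes at most $W/(\varepsilon a)$ times.

A horizontal line that crosses $i$ H-boxes has uncovered length congruent to $\frac12-i\varepsilon$ modulo $1$, and hence at least $\frac12-i\varepsilon$. So the $k$ lines have total uncovered length at least $k/2-W/a$. Integrating over $y_0\in(1,2)$ gives $W\ge k/2-W/a$, and therefore $W\ge k/4$. Since $a\le9/4$, we conclude that $OPT\le AB/a-k/9$. □

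## 7. Conclusions

### 7.1. Summary

On pallets of bounded aspect ratio, the pallet loading problem can be solved up to a constant number of boxes in time polynomial in the input length. The packing has a description with logarithmically many parts, and the bound of Barnes and Dowsland certifies its quality. Over all pallets, the worst-case gap between that bound and the optimum is $\Theta(OPT^{1/3})$.

### 7.2. Open problems

1. Is the exact problem in P, or at least in NP? For square pallets, Theorem 6.7 leaves a constant number of candidates for $OPT$.
2. Can a constant additive error be achieved for all aspect ratios? By Theorem 6.8, a proof needs a stronger upper bound than $U$.
3. What is the supremum of $U-OPT$ over square pallets? The computations in [13] suggest that it is far smaller than the constant in our proof.
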